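# Conformal blocks as stable semiinfinite homology

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Feigin, Schechtman and Varchenko expressed the conformal blocks of the WZW model on the sphere by hypergeometric integrals [FSV]. Arkhipov [Ar] embedded the blocks into a semiinfinite Tor space of the finite quantum group, and this space is an intersection cohomology group of a configuration space [BFS]. He also showed that the embedding need not be onto ([Ar], 5.3.2). The later descriptions known to us share this feature. They cut the blocks out of a larger group, either by Hodge type ([Ra], [Lo], [Be]) or as the image of a map (see [BFM], [BF]).

**1.1.** We show that nothing has to be cut out. After adding enough integration variables, the blocks are the whole of the first nonzero intersection cohomology group. In a linear range of degrees, all the following groups are sums of copies of the blocks. This holds for every simple Lie algebra, and for roots of unity of even as well as odd order.

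Here is the statement, in the notation listed below. Let $\lambda_1,\dots,\lambda_n\in\Delta$, with $\Lambda=\sum\lambda_j\in Y$. For $\delta\in Y_\ell$ put

$$\xi=\Lambda+2\rho+\delta,\qquad e=\min_i\big([\delta]_i-|\Lambda+2\rho|_i\big),\qquad i_0=\operatorname{ht}\xi-N-2|\delta| .$$

Let $P^\xi$ be the space of coloured divisors of degree $\xi$ on $\mathbf P^1$. Let $\mathcal L$ be the hypergeometric rank one local system on its open stratum (see 5.1). Define integers $c_s$ by

$$\sum_s c_st^s=\prod_{i=1}^r\frac1{(t^2)_{m_i-1}\,(t^2)_{m_i}},\qquad (x)_m=(1-x)\cdots(1-x^m).$$

**Theorem:** *Suppose $e\ge0$. Then $IH^i(P^\xi,\mathcal L)=0$ for $i<i_0$, and*

$$IH^{i_0}(P^\xi,\mathcal L)\cong\langle L_{\lambda_1},\dots,L_{\lambda_n}\rangle .$$

*More generally, for $0\le s\le 2e$,*

$$IH^{i_0+s}(P^\xi,\mathcal L)\cong\langle L_{\lambda_1},\dots,L_{\lambda_n}\rangle^{\oplus c_s}.$$

*Up to a rank one twist, these are isomorphisms of local systems on the space of marked points.*

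That the blocks are of geometric origin in genus zero is known from the works above. The exact realization and the stability statement are the new points. We treat genus zero only, and we do not claim that the range of degrees is optimal.

**1.2.** The paper is arranged as follows. The second section collects the facts on quantum groups that we use. In the third section we prove that in high degrees the homology of the nilpotent subalgebra is symmetric under the affine Weyl group. It follows that this homology vanishes for negligible tilting modules in an explicit range. The fourth section transfers the result to semiinfinite cohomology, and the fifth to configuration spaces.

Several ideas are borrowed. For odd $\ell$, Ginzburg and Kumar [GK] identified the cohomology of the finite quantum group with functions on the nilpotent cone. Ostrik's calculation of support varieties [O] implies that negligible modules are supported away from the regular orbit. Our vanishing theorem is a quantitative form of this fact, proved directly. Reduction to minimal parabolic subalgebras is a standard device in that subject (see [O], [NPV]). The use of Nichols algebra homology to bound the homology of configuration spaces appears in [ETW].

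## Notation

- $k=\mathbf C$ is the base field.
- $\mathfrak g$ is a simple Lie algebra of rank $r$, with exponents $m_1,\dots,m_r$, Coxeter number $h$ and dual Coxeter number $h^\vee$.
- $R\supset R^+\ni\alpha_1,\dots,\alpha_r$ are the roots, the positive roots and the simple roots; $N=\#R^+$, and $\rho$ is the half-sum of $R^+$.
- $X\supset Y$ are the weight and root lattices, $\operatorname{ht}$ is the height, and $W$ is the Weyl group, with length function $l$.
- $(\cdot|\cdot)$ is the invariant form in which short roots have square $2$; $d_\beta=(\beta|\beta)/2$ and $D=\max d_\beta$.
- $a,\ell$ are coprime positive integers, and $\zeta^x=\exp(\pi i ax/\ell)$. We assume $\ell>Dh^\vee$ if $D\mid\ell$, and $\ell>h$ otherwise.
- $\ell_\beta=\ell/\gcd(\ell,d_\beta)$ and $\ell_i=\ell_{\alpha_i}$. The vectors $\ell_\beta\beta$ form a root system with Weyl group $W$ and simple roots $\ell_i\alpha_i$. Its root lattice is $Y_\ell$.
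- $2\rho_\ell=\sum_{\beta>0}\ell_\beta\beta$, and $\sigma=2\rho_\ell-2\rho$.
- For $\eta=\sum_i[\eta]_i\,\ell_i\alpha_i\in X\otimes\mathbf Q$ we put $|\eta|=\sum_j[\eta]_j$ and $|\eta|_i=\sum_{j\ne i}[\eta]_j$. We write $\eta\ge0$ if all $[\eta]_i\ge0$.
- $W_\ell=W\ltimes Y_\ell$ acts on $X$ by $w\cdot\lambda=w(\lambda+\rho)-\rho$.
- A weight $\lambda$ is *singular* if $\ell_\beta$ divides $\langle\lambda+\rho,\beta^\vee\rangle$ for some root $\beta$. It is *$i$-singular* if this holds for $\beta=\alpha_i$.
- $\Delta=\{\lambda\in X\mid 0<\langle\lambda+\rho,\beta^\vee\rangle<\ell_\beta\text{ for all }\beta\in R^+\}$ is the first alcove. It contains $0$.

The setting of [Ar] is $\ell=p$ odd, prime to $D$, and $a$ even. The WZW model of level $\kappa-h^\vee$ corresponds to $\ell=D\kappa$ and $a=1$.

## 2. Quantum groups at roots of unity

The material of this section is standard.

**2.1.** Let $U$ be Lusztig's quantum group with divided powers at $\zeta$ [L2]. Let $\mathbf u=\mathbf u^-\otimes\mathbf u^0\otimes\mathbf u^+$ be the finite quantum group generated by the $E_i,F_i,K_i^{\pm1}$, and let $\mathbf b^\pm$ be its Borel subalgebras.

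All modules over $\mathbf u$ and its subalgebras are finite dimensional and $X$-graded, with $K_i$ acting in weight $\lambda$ by $\zeta^{(\alpha_i|\lambda)}$. All Hom and Ext spaces are taken in the graded sense. The $\mathbf u$-modules form a ribbon category $\mathcal C$, and restriction from $U$ to $\mathcal C$ is a braided tensor functor.

Let $k_\lambda$ be the one dimensional $\mathbf b^-$-module of weight $\lambda$. For $\gamma\in Y_\ell$ the module $k_\gamma$ is an invertible object of $\mathcal C$. The simple object of highest weight $\lambda$ is denoted by $L_\lambda$, so that $L_\lambda\otimes k_\gamma=L_{\lambda+\gamma}$.

Let $\nabla_\lambda=\operatorname{Hom}_{\mathbf b^-}(\mathbf u,k_\lambda)$ be the contragredient Verma module. Since $\mathbf u^+$ is a Frobenius algebra with top weight $\sigma$,

$$\mathbf u\otimes_{\mathbf b^-}k_\lambda\cong\nabla_{\lambda+\sigma}.\tag{1}$$

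**2.2.** A reduced expression of the longest element of $W$ orders $R^+$ and provides root vectors $F_\beta\in\mathbf u^-$.

**2.2.1. Lemma:** (see [L1], [DCKP], and [Le] for arbitrary $\ell$) *The ordered monomials $\prod F_\beta^{n_\beta}$ with $0\le n_\beta<\ell_\beta$ form a basis of $\mathbf u^-$, and $F_\beta^{\ell_\beta}=0$. Two root vectors commute up to a power of $\zeta$, modulo ordered monomials in the root vectors lying strictly between them.* □

So $\mathbf u^-$ has a filtration, compatible with weights, whose graded algebra is generated by skew-commuting elements $y_\beta$ with $y_\beta^{\ell_\beta}=0$.

Suppose the reduced expression begins with $s_i$. Then the monomials not involving $F_i$ span a subalgebra $\mathbf n_i$. On either side, $\mathbf u^-$ is free over $\mathbf n_i$ with basis $1,F_i,\dots,F_i^{\ell_i-1}$.

**2.2.2. Corollary:** *Let $(A,\Psi)$ be either $(\mathbf u^-,R^+)$ or $(\mathbf n_i,R^+\setminus\{\alpha_i\})$. There is a spectral sequence converging to $\operatorname{Ext}_A^\bullet(k_\mu,k_\lambda)$. Its first term has a basis indexed by the subsets $S\subset\Psi$ and the integers $n_\beta\ge0$, $\beta\in\Psi$, such that*

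$$\mu-\lambda=\sum_{\beta\in S}\beta+\sum_{\beta\in\Psi}n_\beta\ell_\beta\beta .$$

*The corresponding basis vector has degree $\#S+2\sum n_\beta$.*

**Proof.** Take the spectral sequence of the filtration. Over the graded algebra, the minimal resolution of $k$ is the twisted tensor product of the periodic resolutions over the algebras $k[y_\beta]/(y_\beta^{\ell_\beta})$ (cf. [GK], [Ar]). □

**2.3.** For a $U$-module $V$, the partial quantum trace over $V$ of the double braiding is an endomorphism $z_V$ of the identity functor of $\mathcal C$. On a highest weight vector of weight $\lambda$ it acts by the value of $\operatorname{ch}V$ at the point

$$x_\lambda=\zeta^{2(\,\cdot\,|\lambda+\rho)}\in\operatorname{Hom}(X,k^*).$$

We say that $M$ *has the central character of $\nu$* if every $z_V-\operatorname{ch}V(x_\nu)$ is nilpotent on $M$. This holds for $L_\nu$, for $\nabla_\nu$, and for every indecomposable $U$-module of highest weight $\nu$.

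**2.3.1. Lemma:** *Let $M$ have the central character of $\nu$, and let $\operatorname{Ext}^\bullet_{\mathcal C}(M,\nabla_\lambda)\ne0$.*

*(i) If $\nu$ is singular, so is $\lambda$.*

*(ii) If the weights of $M$ lie in $\nu+Y$, then $\lambda\in W_\ell\cdot\nu$.*

**Proof.** The element $z_V$ acts on Ext in the same way through either argument. The characters of Weyl modules separate $W$-orbits, so $x_\lambda=wx_\nu$ for some $w\in W$.

A weight $\lambda$ is singular exactly when $x_\lambda(\beta)=1$ for some root $\beta$. This proves (i).

In (ii) we have $\lambda-w\cdot\nu=\sum n_i\alpha_i$ with integers $n_i$. Evaluating $x_\lambda=wx_\nu$ on the $i$-th fundamental weight gives $\ell\mid an_id_{\alpha_i}$. Hence $\ell_i\mid n_i$. □

**2.4.** Let $T_\nu$ be the indecomposable tilting $U$-module of highest weight $\nu$. It is called *negligible* if $\nu\notin\Delta$.

**2.4.1. Lemma:** (see [A], [AP])

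*(i) Tensor products of tilting modules are tilting. For $\nu\in\Delta$ the module $T_\nu$ restricts to $L_\nu$.*

*(ii) Every negligible $T_\nu$ is a direct summand of $T_\mu\otimes V$, for some singular $\mu$ and some $U$-module $V$.* □

Part (ii) expresses the fact that $T_\nu$ is either singular or obtained by translation from a wall.

For a tilting module $T$, let $\langle T\rangle$ be the quotient of $\operatorname{Hom}_U(k,T)$ by the kernel of its pairing with $\operatorname{Hom}_U(T,k)$. This is the multiplicity space of the trivial direct summand of $T$. For $\lambda_j\in\Delta$ the space of *conformal blocks* is

$$\langle L_{\lambda_1},\dots,L_{\lambda_n}\rangle=\langle T_{\lambda_1}\otimes\dots\otimes T_{\lambda_n}\rangle .$$

The pure braid group acts on it through the braiding. For $\ell=D\kappa$, $a=1$, this is the monodromy of the WZW blocks whenever the equivalence of [KL], [Fi] applies.

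## 3. Homology of $\mathbf u^-$ in high degrees

For $M\in\mathcal C$ and $\lambda\in X$ put

$$E^b(M,\lambda)=\operatorname{Ext}^b_{\mathbf b^-}(M,k_\lambda)=\operatorname{Ext}^b_{\mathcal C}(M,\nabla_\lambda).$$

This space is dual to the component of weight $\lambda$ in $\operatorname{Tor}^{\mathbf u^-}_b(k,M)$. Fix $\Lambda$ such that all weights of $M$ are $\le\Lambda$, and set

$$B_i(\lambda)=N-1+2|\Lambda-\lambda|_i .$$

The number $B_i(\lambda)$ does not change when a multiple of $\alpha_i$ is added to $\lambda$.

**3.1.** Let $A_i(\mu)$ be the $\mathbf b^-$-module $k[F_i]/(F_i^{\ell_i})$, with generator of weight $\mu$, on which the other $F_j$ act by zero.

**3.1.1. Lemma:** *$\operatorname{Ext}^b_{\mathbf b^-}(M,A_i(\mu))=0$ for $b>B_i(\mu)$.*

**Proof.** By 2.2, $A_i(\mu)$ is coinduced from the $\mathbf n_i$-module $k_{\mu'}$, where $\mu'=\mu-(\ell_i-1)\alpha_i$. So the space in question is $\operatorname{Ext}^b_{\mathbf n_i}(M,k_{\mu'})$.

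Suppose it is nonzero. Then $\operatorname{Ext}^b_{\mathbf n_i}(k_\nu,k_{\mu'})\ne0$ for some weight $\nu$ of $M$. By 2.2.2,

$$\nu-\mu'=\sum_{\beta\in S}\beta+\sum n_\beta\ell_\beta\beta,\qquad b=\#S+2\sum n_\beta,$$

and only roots $\beta\neq\alpha_i$ occur. Each such root has $|\ell_\beta\beta|_i\ge1$. Therefore $\sum n_\beta\le|\nu-\mu'|_i\le|\Lambda-\mu|_i$. Finally, $\#S\le N-1$. □

**3.2. Proposition:** *Let $b>B_i(\lambda)$, and let $c$ be the residue of $\langle\lambda+\rho,\alpha_i^\vee\rangle$ modulo $\ell_i$, with $0\le c<\ell_i$.*

*(i) If $c=0$, then $E^b(M,\lambda)=0$.*

*(ii) If $c\ne0$, then*

$$E^b(M,\lambda)\cong E^{b+1}(M,\lambda-c\alpha_i)\cong E^{b+2}(M,\lambda-\ell_i\alpha_i).$$

**Proof.** Let $\mathbf p$ be the subalgebra generated by $\mathbf b^-$ and $E_i$. Let $\mathbf l$ be the subalgebra generated by $\mathbf u^0$, $E_i$ and $F_i$. The $\mathbf p$-modules with weights in $\lambda+\mathbf Z\alpha_i$ are the same as the $\mathbf l$-modules with such weights, because the $F_j$ with $j\ne i$ must act on them by zero.

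Let $I$ be an injective $\mathbf l$-module with weights in $\lambda+\mathbf Z\alpha_i$. We claim that

$$\operatorname{Ext}^{b'}_{\mathbf p}(M,I)=0\quad\text{for all }b'>B_i(\lambda).\tag{2}$$

The module $I$ embeds into $\operatorname{Hom}_{\mathbf b^-}(\mathbf p,I)$. The latter also has weights in $\lambda+\mathbf Z\alpha_i$, so the embedding splits. Hence $\operatorname{Ext}_{\mathbf p}(M,I)$ is a direct summand of $\operatorname{Ext}_{\mathbf b^-}(M,I)$. As a $\mathbf b^-$-module, $I$ is a sum of modules $A_i(\mu)$ with $\mu\in\lambda+\mathbf Z\alpha_i$. So (2) follows from 3.1.1.

Put $\nabla^i_\mu=\operatorname{Hom}_{\mathbf b^-}(\mathbf p,k_\mu)$. This is a contragredient Verma module for the rank one algebra $\mathbf l$, and

$$\operatorname{Ext}^\bullet_{\mathbf p}(M,\nabla^i_\mu)=E^\bullet(M,\mu).$$

We use the familiar structure of modules over the finite quantum $\mathfrak{sl}_2$. If $c=0$, then $\nabla^i_\lambda$ is injective, and (i) follows from (2). If $c\ne0$, there is an exact sequence

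$$0\to\nabla^i_{\lambda-c\alpha_i}\to I\to\nabla^i_\lambda\to0$$

with $I$ injective. By (2), its connecting homomorphism gives the first isomorphism in (ii). The weight $\lambda-c\alpha_i$ has residue $\ell_i-c$, so the same argument gives the second. □

**3.3. Definition:** A module $M$ is *null at $\lambda$* if, for every integer $b$,

$$E^{b+2|\gamma|}(M,\lambda-\gamma)=0$$

for all $\gamma\in Y_\ell$ whose coordinates $[\gamma]_i$ are all sufficiently large.

This property depends only on the class of $\lambda$ modulo $Y_\ell$.

**3.3.1. Lemma:** *Every module $M\in\mathcal C$ is null at every singular weight.*

**Proof.** We have $B_i(\lambda-\gamma)=B_i(\lambda)+2|\gamma|-2[\gamma]_i$. So for fixed $b$ and large $[\gamma]_i$, Proposition 3.2 applies to the weight $\lambda-\gamma$ in degree $b+2|\gamma|$. The residue $c$ is the same for $\lambda$ and $\lambda-\gamma$. This has two consequences.

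First, $M$ is null at every $i$-singular weight.

Second, if $\lambda$ is not $i$-singular, then $M$ is null at $\lambda$ if and only if it is null at $\lambda-c\alpha_i$. That weight is congruent to $s_i\cdot\lambda$ modulo $Y_\ell$.

Now let $\lambda$ be singular. Then $w\cdot\lambda$ is $i$-singular for some $w\in W$ and some $i$, and we use induction on $l(w)$. The case $w=1$ is the first consequence. Otherwise write $w=w's_j$ with $l(w')<l(w)$. If $\lambda$ is $j$-singular, we are done. If not, we may replace $\lambda$ by $s_j\cdot\lambda$, and the induction hypothesis applies. □

**3.3.2. Lemma:** *Let $M'$ have the central character of a singular weight, and let $V\in\mathcal C$. Then every direct summand of $M'\otimes V$ is null at all weights.*

**Proof.** The module $M'$ is null at singular weights by 3.3.1. At the other weights it is null by 2.3.1(i). Further,

$$E^\bullet(M'\otimes V,\lambda)=\operatorname{Ext}^\bullet_{\mathbf b^-}(M',k_\lambda\otimes V^*),$$

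and $k_\lambda\otimes V^*$ has a finite filtration with quotients $k_{\lambda-\mu}$, where $\mu$ runs over the weights of $V$. So $M'\otimes V$ is null at all weights. The property passes to direct summands. □

**3.4. Theorem:** *Let $M$ be a direct summand of a module $M'\otimes V$ as in 3.3.2, for example a negligible tilting module. Then*

$$E^b(M,\lambda)=0\qquad\text{for }b>\max_iB_i(\lambda).$$

**Proof.** Suppose $b>\max_iB_i(\lambda)$ and $E^b(M,\lambda)\ne0$. By 3.2, the space $E^{b+2}(M,\lambda-\ell_j\alpha_j)$ is nonzero for every $j$.

Passing from $\lambda$ to $\lambda-\ell_j\alpha_j$ raises each $B_i$ by at most $2$. So the new degree and weight satisfy the same inequality, and we can repeat the step. We obtain $E^{b+2|\gamma|}(M,\lambda-\gamma)\ne0$ for all $\gamma\ge0$ in $Y_\ell$. This contradicts 3.3.2.

Negligible tilting modules are covered by 2.4.1(ii). □

The bound involves only the weights of $M$. It does not depend on the choice of $M'$ and $V$.

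## 4. Calculation of $\operatorname{Ext}^{\frac\infty2+\bullet}_{\mathcal C}(M,k)$ in the stable range

**4.1.** We recall the definition from [Ar], 4.1.2. Let $P^-(M)$ be the reduced bar resolution of $M$ relative to $\mathbf b^+$. Its terms are free over $\mathbf u^-$, and its weights are $\le\Lambda$. Let $P^+$ be the reduced bar resolution of $k$ relative to $\mathbf b^-$. Put

$$S^j(M)=\operatorname{Ext}^{\frac\infty2+j}_{\mathcal C}(M,k)=H^j\big(\operatorname{Hom}_{\mathcal C}(P^-(M),P^+)\big).$$

This is an additive contravariant functor of $M$. By [Ar], 5.1.2, the space $S^j(M)$ is dual to $\operatorname{Tor}^{\mathcal C}_{\frac\infty2-j}(k,M)$.

**4.1.1. Lemma:** *There is a finite spectral sequence converging to $S^\bullet(M)$ whose first term in degree $j$ is*

$$\bigoplus_{\nu\ge0}\ \bigoplus_{q\ge0}\ \operatorname{Tor}_q^{\mathbf u^+}(k,k)_\nu\otimes E^{j+q}(M,\nu+\sigma).$$

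**Proof.** The term of $P^+$ in degree $-q$ is $\mathbf u\otimes_{\mathbf b^-}V_q$. Here $V_q$ is a $\mathbf b^-$-module, isomorphic as a graded space to the $q$-th tensor power of the augmentation ideal of $\mathbf u^+$.

Filter each $V_q$ by the height of weights. The action of $\mathbf b^-$ does not raise the height. The first summand of the bar differential lowers it, and the other summands preserve it. So we get a filtration of the complex $P^+$. By (1), its graded complex is

$$\bigoplus_\nu\nabla_{\nu+\sigma}\otimes C_\nu,$$

where $C_\nu$ is the component of weight $\nu$ of the bar complex computing $\operatorname{Tor}^{\mathbf u^+}(k,k)$.

The terms of $P^-(M)$ are free over $\mathbf u^-$. Hence they have no higher extensions with any $\nabla_\mu$, and the complex $\operatorname{Hom}_{\mathcal C}(P^-(M),\nabla_\mu)$ computes $E^\bullet(M,\mu)$. This gives the stated first term.

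That complex is zero unless $\mu\le\Lambda$. So only finitely many $\nu$ contribute, and each $C_\nu$ is finite dimensional. □

**4.2.** We next treat the trivial module. For the roots of unity considered there, 4.2.1 is in [GK] and 4.2.2 is in [Ar]. We include proofs that work for all our $\ell$.

**4.2.1. Lemma:**

$$\sum_{\lambda,b}\dim E^b(k,\lambda)\,e^{-\lambda}t^b=\frac{\sum_{w\in W}e^{\rho-w\rho}\,t^{l(w)}}{\prod_{\beta>0}(1-e^{\ell_\beta\beta}t^2)} .$$

*The same series is the character of $\operatorname{Tor}_\bullet^{\mathbf u^+}(k,k)$.*

**Proof.** By 2.3.1(ii) we may assume $\lambda+\rho\in w\rho+Y_\ell$. The element $w$ is unique, since $0\in\Delta$.

Consider a basis vector from 2.2.2. It satisfies $\rho-\sum_{\beta\in S}\beta=w\rho+\gamma$ for some $\gamma\in Y_\ell$. The left side is a weight of the irreducible $\mathfrak g$-module with highest weight $\rho$, so it is not longer than $\rho$.

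On the other hand, $\rho$ is an interior point of the fundamental alcove for the unshifted action of $W_\ell$, and $0$ is a vertex of that alcove. So $0$ is the unique point of $Y_\ell$ nearest to $\rho$, and hence also to $w\rho$. Therefore $\gamma=0$.

It follows that $S$ is the inversion set of $w^{-1}$, and $\#S=l(w)$. All basis vectors for the given $\lambda$ thus have degrees of the same parity, and the spectral sequence degenerates. The statement for $\mathbf u^+$ follows by symmetry. □

For $\delta\in Y_\ell$ we write $\mathbf 1_\delta=k_{2\rho_\ell+\delta}$ and $j_0=N+2|\delta|$.

**4.2.2. Proposition:**

$$\sum_{\delta,j}\dim S^j(\mathbf 1_\delta)\,e^\delta t^j=\frac{\sum_{w\in W}t^{N-2l(w)}}{\prod_{\beta>0}(1-e^{\ell_\beta\beta}t^2)(1-e^{\ell_\beta\beta}t^{-2})} .$$

**Proof.** In 4.1.1 we have $E^b(\mathbf 1_\delta,\nu+\sigma)=E^b(k,\nu-2\rho-\delta)$. By 4.2.1, a nonzero summand has

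$$\nu=\rho-w\rho+\gamma_1,\qquad 2\rho+\delta-\nu=\rho-w'\rho+\gamma_2,$$

with $\gamma_1,\gamma_2\in Y_\ell$ coming from the denominator.

Then $w\rho+w'\rho\in Y_\ell$. As $-\rho\in W\rho$ and $0\in\Delta$, this forces $w'\rho=-w\rho$. Hence $l(w')=N-l(w)$ and $\delta=\gamma_1+\gamma_2$.

So the first term of the spectral sequence has the stated character. All its degrees are congruent to $N$ modulo $2$, and the sequence degenerates. □

**4.2.3. Corollary:** *Let $\delta\ge0$. Then $S^j(\mathbf 1_\delta)=0$ for $j>j_0$, and*

$$\dim S^{j_0-s}(\mathbf 1_\delta)=c_s\qquad\text{for }0\le s\le2\min_i[\delta]_i .$$

*In particular $S^{j_0}(\mathbf 1_\delta)=k$.*

**Proof.** By 4.2.2, the space $S^{j_0-s}(\mathbf 1_\delta)$ has a basis indexed by the elements $w\in W$ and the integers $p_\beta,n_\beta\ge0$ such that $\sum(p_\beta+n_\beta)\ell_\beta\beta=\delta$ and

$$\frac s2=l(w)+\sum_\beta p_\beta\big(|\ell_\beta\beta|-1\big)+\sum_\beta n_\beta\big(|\ell_\beta\beta|+1\big).$$

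In particular $s\ge0$.

The $p_\beta$ with $\beta$ simple do not enter the last equation. Choose all the other data to satisfy it. Each of them contributes to any coordinate of $\delta$ no more than it contributes to $s/2$. So when $s/2\le\min[\delta]_i$, the simple $p_\beta$ are uniquely determined and nonnegative.

In this range the dimension is therefore the coefficient of $x^{s/2}$ in

$$\sum_wx^{l(w)}\prod_{\beta\text{ not simple}}\big(1-x^{|\ell_\beta\beta|-1}\big)^{-1}\prod_{\beta>0}\big(1-x^{|\ell_\beta\beta|+1}\big)^{-1}.$$

The number of $\beta$ with $|\ell_\beta\beta|=m$ equals the number of exponents that are $\ge m$. Also $\sum_w x^{l(w)}=\prod_i(1-x^{m_i+1})/(1-x)$. So the series equals $\prod_i 1/\big((x)_{m_i-1}(x)_{m_i}\big)$. □

**4.3. Theorem:** *Let $T$ be a tilting module with all weights $\le\Lambda$. Let $\delta\in Y_\ell$, and put*

$$e=\min_i\big([\delta]_i-|\Lambda+2\rho|_i\big).$$

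*Then for $j>j_0-2e-1$ there is an isomorphism, natural in $T$,*

$$S^j(T\otimes\mathbf 1_\delta)\cong\langle T\rangle^*\otimes S^j(\mathbf 1_\delta).$$

**Proof.** We first show that $S^j(T_\mu\otimes\mathbf 1_\delta)=0$ for every summand $T_\mu$ of $T$ with $\mu\ne0$. By 4.1.1 it is enough to prove that

$$E^{j+q}(T_\mu,\lambda)=0,\qquad\lambda=\nu-2\rho-\delta,$$

whenever $\operatorname{Tor}_q^{\mathbf u^+}(k,k)_\nu\ne0$.

Suppose $\mu\in\Delta$. By 4.2.1 we have $\nu\in\rho-w\rho+Y_\ell$ for some $w$. So $\lambda+\rho\in-w\rho+Y_\ell$, which means $\lambda\in W_\ell\cdot0$. Distinct points of $\Delta$ lie in distinct $W_\ell$-orbits, so the space vanishes by 2.3.1(ii).

Suppose $\mu\notin\Delta$. Since $\nu\ge0$,

$$B_i(\lambda)\le N-1+2|\Lambda+2\rho+\delta|_i=j_0-1-2\big([\delta]_i-|\Lambda+2\rho|_i\big)\le j_0-1-2e .$$

Thus $j+q>\max_iB_i(\lambda)$, and the space vanishes by Theorem 3.4.

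Now functoriality gives a natural map

$$\operatorname{Hom}_U(T,k)\otimes S^j(\mathbf 1_\delta)\to S^j(T\otimes\mathbf 1_\delta).$$

Write $T=k^{\oplus m}\oplus T'$, where $T'$ has no trivial summands. The kernel of the projection $\operatorname{Hom}_U(T,k)\to\langle T\rangle^*$ is $\operatorname{Hom}_U(T',k)$, and we have shown that $S^j(T'\otimes\mathbf 1_\delta)=0$. So the map factors through $\langle T\rangle^*\otimes S^j(\mathbf 1_\delta)$, and the resulting map is bijective. □

**4.3.1. Corollary:** *Let $\lambda_1,\dots,\lambda_n\in\Delta$ and $\Lambda=\sum\lambda_j$, and suppose $e\ge0$. Then*

$$\langle L_{\lambda_1},\dots,L_{\lambda_n}\rangle\cong\operatorname{Tor}^{\mathcal C}_{\frac\infty2-j_0}\big(k,\ L_{\lambda_1}\otimes\dots\otimes L_{\lambda_n}\otimes\mathbf 1_\delta\big),$$

*and the spaces $\operatorname{Tor}^{\mathcal C}_{\frac\infty2-j}$ with the same arguments vanish for $j>j_0$.*

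**Proof.** The weight $\Lambda+2\rho$ is dominant, so its coordinates are positive. Hence $[\delta]_i\ge e\ge0$ for all $i$. Now combine 4.3 and 4.2.3. □

Thus the inclusion of [Ar], Theorem 5.3, becomes an isomorphism once the auxiliary module and the degree are changed.

## 5. Conformal blocks and intersection cohomology

**5.1.** Fix distinct points $z_1,\dots,z_n\in\mathbf P^1$, $n\ge1$, and weights $\mu_1,\dots,\mu_n\in X$. Assume that

$$\xi=\sum\mu_j-\sigma=\sum n_i\alpha_i$$

with integers $n_i\ge0$. Put $P^\xi=\prod_i\operatorname{Sym}^{n_i}\mathbf P^1$ and $d=\dim P^\xi=\operatorname{ht}\xi$.

A point of $P^\xi$ is a collection of points $t_b$, each coloured by a simple root $\alpha(b)$. On the open stratum, the $t_b$ are distinct from each other and from the $z_j$. There the function

$$\prod_{b<b'}(t_b-t_{b'})^{\frac a\ell(\alpha(b)|\alpha(b'))}\ \prod_{b,j}(t_b-z_j)^{-\frac a\ell(\alpha(b)|\mu_j)}$$

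and the sign character of $\prod\mathfrak S_{n_i}$ define a rank one local system $\mathcal L$. The condition on $\xi$ says that it has no monodromy at infinity. We choose between this local system and its dual as in [BFS].

We use the following theorem of Bezrukavnikov, Finkelberg and Schechtman.

**5.1.1. Theorem:** (see [BFS], the Overview and Part IV) *There is an isomorphism*

$$IH^{d-j}(P^\xi,\mathcal L)\cong S^j(L_{\mu_1}\otimes\dots\otimes L_{\mu_n})^* .$$

*When the points $z_j$ move, it identifies the Gauss–Manin monodromy with the action of the braiding of $\mathcal C$, up to a character.* □

**5.2. Proof of Theorem 1.1.** Take

$$\mu_1=\lambda_1+2\rho_\ell+\delta,\qquad \mu_j=\lambda_j\quad(j>1).$$

Then $\sum\mu_j-\sigma=\Lambda+2\rho+\delta=\xi$. Adding an element of $Y_\ell$ to $\lambda_1$ changes the exponents in 5.1 by integers. So $\mathcal L$ is the local system attached to the weights $\lambda_1,\dots,\lambda_n$ themselves.

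Put $T=T_{\lambda_1}\otimes\dots\otimes T_{\lambda_n}$. Then $L_{\mu_1}\otimes\dots\otimes L_{\mu_n}\cong T\otimes\mathbf 1_\delta$. The pure braid group acts on this module through its action on $T$ by $U$-automorphisms, multiplied by a character.

We have $i_0=d-j_0$. By 5.1.1 and 4.3, for every integer $s\le2e$,

$$IH^{i_0+s}(P^\xi,\mathcal L)\cong\langle T\rangle\otimes S^{j_0-s}(\mathbf 1_\delta)^* .$$

The isomorphism of 4.3 is natural in $T$, so this one respects the monodromy up to a character.

As in 4.3.1, $0\le e\le\min[\delta]_i$. By 4.2.3, the second factor is zero for $s<0$ and has dimension $c_s$ for $0\le s\le 2e$. □

**5.2.1. Example.** For $\mathfrak{sl}_2$ we have $|\eta|_1=0$ for all $\eta$, so we may take $\delta=0$. Consider the case of [Ar], 5.3.2, where $\ell=5$ and the weights are $2,2,3,3$. There the inclusion of the blocks into the Tor space is proper.

In our setting $\xi=6\alpha_1$, $P^\xi=\mathbf P^6$ and $i_0=5$. The theorem says that $IH^i(\mathbf P^6,\mathcal L)=0$ for $i<5$, and that $IH^5(\mathbf P^6,\mathcal L)$ is exactly the one dimensional space of conformal blocks.

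In any rank, the smallest admissible $\delta$ has $[\delta]_i=\lceil\,|\Lambda+2\rho|_i\rceil$. So the number of integration variables grows linearly with $\Lambda$.

**5.3.** The same argument gives a vanishing theorem for weights that need not lie in the alcove, or even be dominant.

**5.3.1. Proposition:** *In the situation of 5.1, suppose that one of the weights $\mu_j$ is singular. Then*

$$IH^{i}(P^\xi,\mathcal L)=0\qquad\text{for }i<d-N+1-2\max_m|\xi|_m .$$

**Proof.** Using the braiding, we may assume that $\mu_1$ is singular. The module $M=L_{\mu_1}\otimes\dots\otimes L_{\mu_n}$ is then of the kind treated in Theorem 3.4, with $\Lambda=\sum\mu_j=\xi+\sigma$.

For $\nu\ge0$ we have $B_m(\nu+\sigma)\le N-1+2|\xi|_m$. So by 4.1.1, $S^j(M)=0$ for $j>N-1+2\max_m|\xi|_m$. It remains to apply 5.1.1. □
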